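# Continuation beyond interior gradient blow-up: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fila and Lankeit continued monotone solutions of $u_t=u_{xx}+f(u)u_x^3$ beyond gradient blow-up. They showed that the equation for the inverse function has a global weak solution, which converges to a steady state. We give a short proof of this theorem that uses no theory of parabolic equations and no energy functional. Each implicit time step is solved by shooting, every estimate is read off at a maximum point, and the Arzelà–Ascoli theorem gives the limit. The proof needs weaker hypotheses and yields a bounded second derivative and exponential convergence. We also prove uniqueness and recover their two theorems on the occurrence of blow-up.

## 1. Introduction

Angenent and Fila [1] showed that bounded solutions of problems such as
$$u_t=u_{xx}+f(u)u_x^3\quad(-1<x<1),\qquad u(-1,t)=a,\quad u(1,t)=b$$
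can develop an infinite gradient at an interior point in finite time. Let $a<b$ and $I=[a,b]$. As long as $u$ is smooth and $u_x>0$, the inverse $x(\cdot,t)$ of $u(\cdot,t)$ satisfies
$$x_u^2\,x_t=x_{uu}-f(u),\qquad x(a,t)=-1,\quad x(b,t)=1,\qquad x(\cdot,0)=x_0. \tag{1}$$
Gradient blow-up of $u$ corresponds to a zero of $x_u$. A global solution of (1) therefore continues $u$ beyond blow-up.

Call $x$ *admissible* if $x$ and $x_u$ are continuous on $I\times[0,\infty)$ and $x_t\in L^\infty((a,b)\times(0,\infty))$. A *solution* of (1) is an admissible function that takes the initial and boundary values and satisfies the weak formulation of [4]:
$$\iint x_u^2x_t\varphi=-\iint x_u\varphi_u-\iint f\varphi\qquad\text{for all }\varphi\in C_c^\infty((a,b)\times(0,\infty)). \tag{2}$$
The steady state is the function $h$ with
$$h''=f,\qquad h(a)=-1,\qquad h(b)=1.$$

### The known result

**Theorem** (Fila and Lankeit [4, Theorems 1.1 and 1.2]). *Let $f\in C^2(\mathbb R)$ and $x_0\in C^{2+\beta}(I)$ for some $\beta\in(0,1)$. Assume $x_0(a)=-1$, $x_0(b)=1$, $x_0'>0$, and a compatibility condition on $x_0''(a)$ and $x_0''(b)$. Then (1) has a solution with*
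$$x\in C^0([0,\infty);C^{1+\alpha}(I)),\qquad x_{uu}\in L^p_{loc}(I\times[0,\infty))$$
*for all $\alpha\in(0,1)$ and $p\in(1,\infty)$. Moreover, $x(\cdot,t)\to h$ in $C^1(I)$ as $t\to\infty$.*

The proof in [4] is the only one I know of. It replaces $x_u^2$ by $x_u^2+\varepsilon$ and solves the resulting problem by the quasilinear existence theory and Schauder theory of [5]. It then bounds $x_t$ by the parabolic maximum principle, bounds $x_u$ in $L^2$ by an energy functional, bootstraps to $W^{2,p}$, and applies the Aubin–Lions lemma. This takes eight lemmas. Five more lemmas derive convergence, without a rate, from energy dissipation and a variational characterization of $h$. Uniqueness for (1) is not addressed.

### What is new

Write $\|\cdot\|$ for the supremum norm on $I$. We assume only that
$$f\in C(I),\quad x_0\in C^2(I),\quad x_0(a)=-1,\quad x_0(b)=1,\quad |x_0''-f|\le M(x_0')^2 \tag{H}$$
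for some constant $M\ge0$. The last condition appears in [4, Remark 1.7], and it holds automatically if $x_0'>0$ on $I$. Put
$$\ell=b-a,\qquad L=\|x_0'-h'\|,\qquad K=(\|h'\|+L)^2>0,\qquad \lambda=\frac{\pi^2}{K\ell^2}.$$

**Theorem 1.** *Under (H), problem (1) has a solution $x$ with the following properties.*

*(a) $x\in C^0([0,\infty);C^{1+\alpha}(I))$ for every $\alpha\in(0,1)$, and almost everywhere*
$$|x_u-h'|\le L,\qquad |x_t|\le M,\qquad |x_{uu}-f|\le KM.$$

*(b) For all $t\ge0$,*
$$\|x(\cdot,t)-h\|\le \tfrac12L\ell\,e^{-\lambda t},\qquad \|x_u(\cdot,t)-h'\|^2\le 2KML\ell\,e^{-\lambda t}.$$

This contains the theorem of Fila and Lankeit. The main contribution is the proof, which is entirely in Section 2. Beyond calculus and the basic properties of weak derivatives and weak convergence, it uses only the Picard–Lindelöf theorem (with continuous dependence) and the Arzelà–Ascoli theorem.

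Two observations account for the simplification.

1. The function $w=x-h$ satisfies $w_{uu}=x_u^2w_t$ with zero boundary values. There is no source term, so the maximum of $|w_u|$ cannot increase. Together with the bound on $w_t$, the equation then bounds $w_{uu}$ pointwise. This removes the energy functional, the bootstrap and the Aubin–Lions lemma.
2. After discretizing time, one observation about an ordinary differential equation gives both the existence of the next step and this slope bound. This removes the parabolic existence and regularity theory.

Sections 3 and 4 are not needed for Theorem 1. Section 3 proves uniqueness, so our solution coincides with that of [4] under the hypotheses made there. Section 4 deduces the other two theorems of [4].

**Borrowed ideas.** Implicit time discretization is Rothe's method [7]. Adding a small constant to $x_u^2$ is taken from [4]. The bound on $x_t$ is used in [4], where it is attributed to [1]. Its discrete form is standard in nonlinear semigroup theory [3]; see also [2] for uniformly parabolic equations. Inequality (7) below is of Landau's type [6]. Shooting, truncation, mollification, and sine and exponential barriers are classical devices.

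## 2. Proof of Theorem 1

We look for $w=x-h$ with
$$w_{uu}=(h'+w_u)^2\,w_t,\qquad w(a,t)=w(b,t)=0,\qquad w(\cdot,0)=w_0:=x_0-h.$$
Fix a time step $\tau>0$ and set
$$k(u,p)=\min\{(h'(u)+p)^2+\tau,\;K\}.$$
Then $0<k\le K$, and by the choice of $K$,
$$0\le k(u,p)-(h'(u)+p)^2\le\tau\qquad\text{if }|p|\le L. \tag{3}$$
Let
$$S=\{g\in C^2(I):\ g(a)=g(b)=0,\ \ |g'|\le L,\ \ |g''|\le Mk(u,g')\}.$$
By (H) and (3), $w_0\in S$.

### One time step

**Lemma 2.** *For every $g\in S$ there is $v\in S$ such that $|v-g|\le M\tau$ and*
$$v''=k(u,v')\,\frac{v-g}{\tau}\quad\text{on }I. \tag{4}$$

*Proof.* Every solution $v$ of (4) has the following property, for either choice of sign:
$$\text{if } v(c)=g(c)\text{ and }\pm v'(c)>L\text{ for some }c\in I,\text{ then }\pm v'>L\text{ on all of }I. \tag{$*$}$$
Take the plus sign; the other case is symmetric. On the component of $\{v'>L\}$ containing $c$, the function $v-g$ is strictly increasing. By (4), $v''$ has the sign of $u-c$ there, so $v'\ge v'(c)>L$ there. The component is therefore closed as well as open in $I$, and $(*)$ follows.

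*Existence.* The right side of (4) is continuous, locally Lipschitz in $(v,v')$, and bounded in absolute value by $K(|v|+\|g\|)/\tau$. So the solution with $v(a)=0$ and $v'(a)=s$ exists on all of $I$ and depends continuously on $s$. By $(*)$ with $c=a$, we have $v(b)>0$ for $s>L$ and $v(b)<0$ for $s<-L$. Choose $s$ so that $v(b)=0$.

*Slope.* Let $|v'|$ attain its maximum at $c$. Then $v(c)=g(c)$: at an endpoint this is the boundary condition, and at an interior point it follows from $v''(c)=0$ and (4). Since $v'$ has a zero by Rolle's theorem, $(*)$ gives $|v'(c)|\le L$.

*Speed.* At a positive maximum of $v-g$, which is necessarily interior, we have $v'=g'$ and $v''\le g''$. Hence, at that point,
$$\frac{v-g}{\tau}=\frac{v''}{k(u,v')}\le\frac{g''}{k(u,g')}\le M.$$
A negative minimum is treated in the same way, so $|v-g|\le M\tau$. Now (4) gives $|v''|\le Mk(u,v')$, and thus $v\in S$. ∎

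### Passage to the limit: proof of (a)

Starting from $w_0$, Lemma 2 gives successively $w_1,w_2,\ldots\in S$. Let $W$ be the function with $W(\cdot,n\tau)=w_n$ that is affine in $t$ between these times. Let $V(\cdot,t)=w_n$ for $(n-1)\tau<t\le n\tau$. Then, for $t$ not a multiple of $\tau$,
$$V_{uu}=k(u,V_u)\,W_t, \tag{5}$$
$$|W_u|\le L,\qquad |W_t|\le M,\qquad |W_{uu}|\le KM. \tag{6}$$
The bounds on $W_u$ and $W_{uu}$ hold for all $t\ge 0$.

Every $z\in C^2(I)$ with $z(a)=z(b)=0$ satisfies
$$\|z'\|^2\le4\|z\|\,\|z''\|. \tag{7}$$
Indeed, given $c\in I$, let $d$ be a zero of $z'$ nearest to $c$. Then $z'$ does not change sign between $c$ and $d$, so
$$z'(c)^2=2\int_d^cz'z''\le2\|z''\|\,|z(c)-z(d)|.$$
Applying (7) to $W(\cdot,t)-W(\cdot,s)$ gives
$$\|W_u(\cdot,t)-W_u(\cdot,s)\|^2\le 8KM^2|t-s|. \tag{8}$$

By (6) and (8), $W$ and $W_u$ are bounded and equicontinuous, uniformly in $\tau$. By Arzelà–Ascoli, there is a sequence $\tau\to0$ along which $W\to w$ and $W_u\to w_u$ locally uniformly on $I\times[0,\infty)$. The limit $w$ inherits the initial and boundary values, the estimate (8), and the bounds (6), which are Lipschitz bounds on $W$ and $W_u$.

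By (8), $V_u-W_u\to0$ uniformly. Hence, by (3), $k(u,V_u)\to(h'+w_u)^2$ locally uniformly. The functions $W_t$ are uniformly bounded and converge to $w_t$ as distributions, so they converge weak-$*$ in $L^\infty$. Testing (5) with $\varphi$ and letting $\tau\to0$ gives
$$-\iint w_u\varphi_u=\iint(h'+w_u)^2w_t\,\varphi .$$
Since $h''=f$, this is (2) for $x=h+w$. The bounds in (a) are (6).

Finally, $\zeta=x_u(\cdot,t)-x_u(\cdot,s)$ has Lipschitz constant at most $2KM$. Its $\alpha$-Hölder seminorm is therefore at most $(2\|\zeta\|)^{1-\alpha}(2KM)^\alpha$, which tends to $0$ as $s\to t$ by (8). So $x\in C^0([0,\infty);C^{1+\alpha}(I))$.

### Decay: proof of (b)

Let
$$\psi(u)=\sin\frac{\pi(u-a)}{\ell},\qquad A_n=\tfrac12L\ell\,(1+\lambda\tau)^{-n},$$
so that $\psi''=-K\lambda\psi$. We claim that $|w_n|\le A_n\psi$. For $n=0$ this holds because
$$|w_0|\le L\min\{u-a,\,b-u\}\le\tfrac12L\ell\,\psi.$$

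Assume the claim for $n-1$, and suppose that $w_n-A_n\psi$ has a positive maximum. The maximum point is interior, and there
$$w_n-w_{n-1}>(A_n-A_{n-1})\psi=-\lambda\tau A_n\psi .$$
By (4) and $0<k\le K$, it follows that $w_n''>-K\lambda A_n\psi=A_n\psi''$ at this point. This is impossible at a maximum. The same argument applies to $-w_n$, which proves the claim.

Thus $\|w_n\|\le A_n$, and (7) gives $\|w_n'\|^2\le4KMA_n$. Taking $n=\lceil t/\tau\rceil$ and letting $\tau\to0$ gives (b). This completes the proof of Theorem 1. ∎

## 3. Uniqueness

For admissible $x$, let $Px$ denote the distribution $x_u^2x_t-x_{uu}+f$.

**Proposition 3.** *Let $x,y$ be admissible and let $J=[a_1,b_1]\subset I$. Suppose that $Px\le Py$ in $(a_1,b_1)\times(0,\infty)$, and that $x\le y$ on $J\times\{0\}$ and on $\{a_1,b_1\}\times[0,\infty)$. Then $x\le y$ on $J\times[0,\infty)$. In particular, (1) has at most one solution.*

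*Proof.* Put $z=x-y$ and fix $T>0$. There is a constant $B\ge0$ such that, in $(a_1,b_1)\times(0,T+1)$,
$$x_u^2z_t-z_{uu}\le-(x_u+y_u)\,y_t\,z_u\le B|z_u| .$$
Let a superscript $\delta$ denote convolution in $(u,t)$ with a nonnegative mollifier supported in the open disc of radius $\delta$, where $\delta$ is small. Let $\omega$ be a common modulus of continuity of $x_u^2$ and $z_u$ on $J\times[0,T+1]$. On $R_\delta=[a_1+\delta,b_1-\delta]\times[\delta,T]$ we have
$$|(x_u^2z_t)^\delta-x_u^2z^\delta_t|\le\omega(\delta)\|z_t\|_{L^\infty},\qquad (|z_u|)^\delta\le|z_u^\delta|+2\omega(\delta).$$
Hence, with $C$ independent of $\delta$,
$$x_u^2z_t^\delta-z_{uu}^\delta\le B|z_u^\delta|+C\omega(\delta)\quad\text{on }R_\delta. \tag{9}$$

Fix $\eta>0$ and put $\gamma=B+1$. Suppose that $z^\delta+\eta e^{\gamma u}$ attains its maximum over $R_\delta$ at a point that is not on the bottom or the lateral sides. At that point,
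$$z_t^\delta\ge0,\qquad |z_u^\delta|=\eta\gamma e^{\gamma u},\qquad -z_{uu}^\delta\ge\eta\gamma^2e^{\gamma u}.$$
Then (9) gives $\eta\gamma e^{\gamma u}\le C\omega(\delta)$, which is false for small $\delta$. So for small $\delta$ the maximum lies on the bottom or the lateral sides. Letting $\delta\to0$ and then $\eta\to0$ gives $z\le0$ on $J\times[0,T]$. ∎

## 4. Boundary and interior blow-up

The following statement contains [4, Theorems 1.4 and 1.5]. We follow the outline used there, with identity (10) replacing the analysis of critical points in [4, Lemma 4.1].

**Theorem 4.** *Assume (H), $x_0'>0$ on $I$, and one of the following:*

*(i) $a=0$, $b>2$ and $f\equiv1$;*

*(ii) $a=-b$, $b^3>6$, $f(u)=u$, $x_0$ is odd, and $x_0''(u)\le u$ on $(0,b)$.*

*Then there is $t_0\in(0,\infty)$ such that the solution of (1) satisfies $x_u>0$ on $I\times[0,t_0)$ and $x_u(0,t_0)=0$. For large $t$, the function $x(\cdot,t)$ takes values on $[0,b]$ below $-1$ in case (i), and below $0$ in case (ii). In case (ii), $x(\cdot,t)$ has no differentiable inverse for any $t\ge t_0$.*

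*Proof.* In case (ii), $-x(-u,t)$ also solves (1). By uniqueness, $x(\cdot,t)$ is odd, and so $x(0,t)=0$.

We have $h'(0)=(4-b^2)/(2b)<0$ in case (i) and $h'(0)=(6-b^3)/(6b)<0$ in case (ii). By Theorem 1(b), $x_u(0,t)<0$ for large $t$. For such $t$ we get $x(u,t)<x(0,t)$ for small $u>0$, which is the assertion about the values. Since $x_u(0,0)>0$, the function $x_u(0,\cdot)$ has a first zero $t_0\in(0,\infty)$.

On $(0,b)\times(0,\infty)$ we have $f\ge0$ and $x_t\ge-M$, so almost everywhere
$$\big(e^{Mx}x_u\big)_u=e^{Mx}\big(f+x_u^2(x_t+M)\big)\ge0. \tag{10}$$
Thus $e^{Mx}x_u$, which is Lipschitz in $u$, is nondecreasing on $[0,b]$ for almost every $t$, and by continuity for every $t$. It follows that $x_u>0$ on $[0,b]\times[0,t_0)$. In case (ii), symmetry extends this to $I\times[0,t_0)$.

For the last assertion, assume (ii) and regard $x_0$ as a function independent of $t$. Then $Px_0=u-x_0''\ge0=Px$ on $(0,b)\times(0,\infty)$. Proposition 3 with $J=[0,b]$ gives $x(\cdot,s)\le x_0$ on $[0,b]$ for every $s\ge0$. A second application gives $x(\cdot,t+s)\le x(\cdot,t)$ on $[0,b]$.

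Since $x(0,\cdot)=0$, the function $x_u(0,\cdot)$ is therefore nonincreasing, and $x_u(0,t)\le0$ for $t\ge t_0$. As $x(b,t)>x(0,t)$, the derivative $x_u(\cdot,t)$ then has a zero in $[0,b)$. By the chain rule, $x(\cdot,t)$ has no differentiable inverse. ∎
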